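# Tight Query Bounds and Faster Algorithms for Approximately Counting $k$-Cliques

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the task of computing a $(1\pm\epsilon)$-approximation of the number $C_k$ of $k$-cliques in a graph with $n$ vertices and $m$ ordered edges, using degree, neighbor and pair queries. Eden, Ron and Seshadhri solved it in time $(n/C_k^{1/k}+m^{k/2}/C_k)\cdot\mathrm{poly}(\log n,1/\epsilon,k)$. We improve their theorem in two ways, for every $k\ge4$.

First, we show that the query complexity is
$$\frac{n}{\max\{1,\ (\epsilon^2C_k)^{1/k},\ (\epsilon^2C_k^2/m)^{1/(2k-2)}\}}+\min\left\{m,\ \frac1{\epsilon^2}\left(1+\frac{m^{k/2}}{k^k\,C_k}\right)\right\}$$
up to a factor of $\mathrm{poly}(k)$. For fixed $k$, this is tight up to a constant in all the other parameters, including $\epsilon$. For growing $k$, it saves a factor of about $e^k$ and closes the exponential gap between the earlier upper and lower bounds.

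Second, for fixed $k$ and $\epsilon$, when the term $m^{k/2}/C_k$ in the running time exceeds $m$, we replace it by $\widetilde O(m\cdot(m^{k/2-1}/C_k)^{\omega/3})$, where $\omega$ is an exponent for matrix multiplication.

## 1 Introduction

How much of a graph must be inspected in order to estimate its number of $k$-cliques? We study this question in the usual query model for general graphs. The vertex set is $V=[n]$. An algorithm may ask for the degree $d(v)$ of a vertex, for the $i$th neighbor of a vertex, or whether two vertices are adjacent. We count ordered edges, so $m=\sum_v d(v)$.

Eden, Ron and Seshadhri [ERS18], henceforth ERS, gave an algorithm with expected query complexity
$$\left(\frac{n}{C_k^{1/k}}+\min\left\{m,\frac{m^{k/2}}{C_k}\right\}\right)\cdot\mathrm{poly}(\log n,1/\epsilon,k).$$
Its running time is the same expression without the minimum with $m$. Their sharpest statement of the upper bound divides $m^{k/2}/C_k$ by $(k-2)!$, whereas their lower bound divides it by $(ck)^k$ for a constant $c$.

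This leaves three questions: the dependence on $k$, the dependence on $\epsilon$ and $\log n$, and the running time when $m^{k/2}/C_k>m$. We settle the first two for query complexity and obtain a polynomial improvement for the third.

### 1.1 Results

Throughout, $k\ge4$ and $0<\epsilon\le1/2$. Define
$$\gamma(m,C)=\max\left\{1,\ (\epsilon^2C)^{1/k},\ \Big(\frac{\epsilon^2C^2}{m}\Big)^{1/(2k-2)}\right\},\qquad \tau(m,C)=\frac1{\epsilon^2}\left(1+\frac{m^{k/2}}{k^kC}\right),$$
$$Q(n,m,C)=\frac n{\gamma(m,C)}+\min\{m,\tau(m,C)\}.$$
We set $Q(n,m,0)=n+m$. Running-time bounds refer to graphs with $C_k\ge1$.

**Theorem 1.** There is an algorithm that receives $n,k,\epsilon$ and query access to $G$, and returns a value in $(1\pm\epsilon)C_k$ with probability at least $2/3$. It makes $Q(n,m,C_k)\cdot\mathrm{poly}(k)$ queries in expectation. Its expected running time is
$$\left(\frac n{\gamma(m,C_k)}+\frac{m^{k/2}}{k!\,\epsilon^2C_k}\right)\cdot\mathrm{poly}(k,\log n).$$

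The function $Q$ is nondecreasing in $m$ and nonincreasing in $C$. The next theorem therefore shows that the query bound is tight.

**Theorem 2.** Let $\epsilon\le1/10$, $m\le n^2$ and $1\le C\le\frac12\binom{\lfloor\sqrt m\rfloor}{k}$. Consider an algorithm that, on every $n$-vertex graph, returns a value in $(1\pm\epsilon)C_k$ with probability at least $2/3$. On some $n$-vertex graph with at most $m$ ordered edges and at least $C$ $k$-cliques, it makes at least $Q(n,m,C)/\mathrm{poly}(k)$ queries in expectation.

The gain in $k$ can be large. Let $\epsilon$ be constant, $m=\Theta(n^2)$, $k=\lfloor\ln m\rfloor$ and $C_k=\Theta((\sqrt m/k)^k)$. Up to logarithmic factors, the ERS bound is the size of the whole graph. The query bound of Theorem 1 is polylogarithmic.

For the running time, fix any $\omega\in(2,3]$ such that $N\times N$ matrices can be multiplied with $O(N^\omega)$ operations. Every $\omega>9/4$ qualifies [Ope26, Pas26]. The notation $\widetilde O$ treats $k$ as fixed and hides powers of $\log n$.

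**Theorem 3.** For each fixed $k\ge4$, the guarantee of Theorem 1 can be achieved with $O(Q(n,m,C_k))$ expected queries and expected time
$$\widetilde O\left(\frac n{\gamma(m,C_k)}+m\cdot\min\{\rho,\rho^{\omega/3}\}\right),\qquad\text{where }\rho=\frac{m^{k/2-1}}{\epsilon^2C_k}.$$

For constant $\epsilon$, the corresponding ERS term is $m\rho$. For example, with $k=6$ and $C_6=m$, it drops from $m^2$ to $m^{7/4+o(1)}$.

When $C_k$ is polynomially below $m^{(k-5)/2}$, we obtain an exponent that cannot be lowered without progress on clique detection. Let $\omega(a,b,c)$ be the exponent of an $N^a\times N^b\times N^c$ matrix product, write $a(I)=\sum_{i\in I}a_i$, and set
$$\psi_k(x)=\max_{a\in[0,1]^k,\ a([k])=x}\ \ \min_{I_0\sqcup I_1\sqcup I_2=[k]}\omega\big(a(I_0),a(I_1),a(I_2)\big).$$
The inner minimum is the exponent of the matrix-multiplication method [NP85, EG04] for detecting a $k$-clique in a $k$-partite graph with parts of sizes $N^{a_i}$.

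**Theorem 4.** Fix $\epsilon$, $k$ and $5<x\le k$. We are given $m$ and the adjacency lists of a graph with at most $m$ ordered edges and no isolated vertices. We are promised that $C_k=0$ or $C_k\ge m^{(k-x)/2}$. Then a value in $(1\pm\epsilon)C_k$ can be found with probability at least $2/3$ in expected time $m^{\psi_k(x)/2+o(1)}$. Any smaller exponent would improve polynomially on the above detection method for some choice of part sizes.

We do not optimize the polynomial in $k$, and we make no claim for $k=3$. We also do not show that Theorem 3 is optimal when $\rho>1$. Indeed, for very small $C_k$, exact counting can be faster than its bound.

### 1.2 Main ideas and techniques

**Reaching vertices through a sample.** We order the vertices by degree and assign each clique to its first vertex, as in [CN85]. Following ERS, we reach vertices along edges that leave a random set $S$. Vertices that $S$ misses are sampled directly, in the spirit of Eden, Levi, Ron and Rubinfeld [ELRR25].

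Those algorithms make $S$ so large that all the relevant sampling probabilities are nearly known in advance. This costs factors of $\log n$ and $1/\epsilon$. We need only one later neighbor in $S$, and we correct for the unknown probability without bias using pair queries. The correction is expensive at vertices of small degree, so we subsample them. For $k\ge4$ they carry few enough cliques to permit this.

**Testing many tuples at once.** Testing one random tuple at a time leads to the bound $m^{k/2}/(k!\,C_k)$. We instead draw $k^3$ later neighbors of a vertex and query all their pairs. This tests exponentially many tuples with $\mathrm{poly}(k)$ queries.

The correlations among these tuples are governed by the numbers of smaller cliques. A Turán-type inequality bounds those numbers in terms of $C_k+(\sqrt m/k)^k$. This is how $k!$ becomes $k^k$.

**Replacing sampling by exact counting.** When we can afford to read the edges, we estimate $C_k$ by a signed sum of exact counts in a few random $k$-partite subgraphs. Each subgraph retains a given clique with probability about $1/(\epsilon^2C_k)$. These subgraphs are sparse and can be very unbalanced. We count in them by matrix multiplication, with a degree threshold chosen according to the imbalance.

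### 1.3 Related work

The ERS theorem extends the triangle algorithm of [ELRS15]. Later work gave a simpler algorithm with the same dependence on $n,m,C_k$ [ELRR25], algorithms that use uniform edge samples [AKK19], and better bounds given a bound on the arboricity [ERS20]. We use neither edge samples nor an arboricity bound. Jain and Seshadhri [JS17] used Turán-type theorems in clique counting to find sets in which random tuples are often cliques. We use them to bound a variance.

The dependence on $\epsilon$ was studied by Tětek and Thorup [TT22] for edges. Assadi and Nguyen [AN22] studied it for triangles and noted that their lower-bound method extends to cliques. Our hard instances refine those of ERS, Eden and Rosenbaum [ER18], and these two papers.

Tětek [Tět22] used matrix multiplication to speed up approximate triangle counting, also in sparse graphs. Censor-Hillel, Even and Vassilevska Williams [CEV25] handled every fixed $k$ by sampling the parts at unequal rates, with bounds in terms of $n$ that are at least $n^2$. For constant $\epsilon$ and $\rho\ge1$, the second term of Theorem 3 is their general bound, evaluated with square products, with $\sqrt m$ in place of $n$. Our signed sum is an instance of Smolyak's combination formula [Smo63], as used in multi-index Monte Carlo [HNT16]. Splitting by degree before multiplying matrices goes back to [AYZ97].

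## 2 Preliminaries

Order the vertices by degree, breaking ties by name, and denote the order by $\prec$. We use the following notation.

- $\Gamma^+(v)$ is the set of neighbors $u\succ v$, and $d^+(v)=|\Gamma^+(v)|$.
- $c(v)$ is the number of $k$-cliques whose first vertex is $v$, so $\sum_vc(v)=C_k$.
- $E(S)$ is the set of ordered edges $(u,v)$ with $u\in S$, and $m(S)=|E(S)|$.
- $S_v=\{u\in S:u\succ v\}$.

A *$p$-sample* contains each vertex independently with probability $p$. A *probe* of $v$ draws a uniform neighbor $u$ and queries its degree. The probe *succeeds* if $u\succ v$. Arithmetic operations and draws from uniform, geometric and Poisson distributions take unit time.

**Claim 5.** At most $m/d(v)$ vertices follow a non-isolated vertex $v$. Moreover, $d^+(v)\le\sqrt m$, $\sum_vd^+(v)=m/2$, and $C_k\le m^{k/2}/(k-1)!$.

*Proof.* Every vertex after $v$ has degree at least $d(v)$, so $d^+(v)\le\min\{d(v),m/d(v)\}$. Every undirected edge is counted once in $\sum_v d^+(v)$. Finally, $c(v)\le d^+(v)\,m^{(k-2)/2}/(k-1)!$. ∎

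The next lemma follows from the inequality of Moon and Moser [MM62], whose proof we include.

**Lemma 6.** Let $H$ have at most $N$ vertices, where $N>0$ is real. Let $h_j$ be its number of $j$-cliques, with $h_0=1$. For $0\le j\le k$,
$$h_{k-j}\le(k^2/N)^j\max\{h_k,(N/k)^k\}.$$

*Proof.* We first show that for every $t\ge1$,
$$h_{t-1}\le\frac{t^2}N\max\{h_t,(N/t)^t\}.\tag{1}$$
We may assume $t\ge2$ and $h_{t-1}>0$. Put $y_j=jh_j/h_{j-1}$ for $1\le j\le t$, and let $e(K)$ be the number of common neighbors of a clique $K$.

Let $K$ be a $j$-clique with $1\le j<t$. A vertex that does not extend $K$ extends at most one of the cliques $K-u$, $u\in K$. Hence $\sum_{u\in K}e(K-u)\le N+(j-1)e(K)$. Summing over $K$ and applying Cauchy–Schwarz gives
$$\frac{(jh_j)^2}{h_{j-1}}\le\sum_{|K'|=j-1}e(K')^2\le Nh_j+(j^2-1)h_{j+1}.$$
Thus $jy_j\le N+(j-1)y_{j+1}$, so $(N-y_j)/(j-1)$ is nonincreasing for $2\le j\le t$.

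If $y_t\ge N/t$, then (1) is immediate. Otherwise $y_j\le(t+1-j)N/t$ for all $1\le j\le t$. Therefore $h_{t-1}=\prod_{j<t}y_j/(t-1)!\le t(N/t)^{t-1}$, which again gives (1).

The lemma follows by induction on $j$, because for $t=k-j\ge1$,
$$(N/t)^t\le e^j(N/k)^t\le(k^2/N)^j(N/k)^k.\qquad∎$$

**Fact 7.**

1. If $b\sim\mathrm{Bin}(a,p)$ with $a\ge1$, then $\mathbb E[1/(b+1)]\le1/(pa)$.
2. In independent trials with success probability $\pi$, the time of the first success has mean $1/\pi$ and second moment at most $2/\pi^2$.
3. If $T$ is the time of success number $k+1$, then $k/(T-1)$ has mean $\pi$ and second moment at most $\frac k{k-1}\pi^2$.
4. A sum of $\mathrm{Poisson}(\nu)$ independent copies of $Z$ has mean $\nu\,\mathbb EZ$ and variance $\nu\,\mathbb EZ^2$.

Item 3 is Haldane's inverse sampling [Hal45]. It follows from $\mathbb E\frac k{T-1}=\pi$ and $\mathbb E\frac{k(k-1)}{(T-1)(T-2)}=\pi^2$, both obtained by cancelling factors in $\Pr[T=t]=\binom{t-1}k\pi^{k+1}(1-\pi)^{t-k-1}$.

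## 3 The algorithm

In Sections 3 and 4 we write $C=C_k$. The main procedure, **Approximate**, receives a guess $y\in[1,n^k]$ for $C$. The guess is removed in Section 3.6. Put
$$m^*=\max\{m,y^{2/k}\},\qquad\tau'(m,C)=\frac1{\epsilon^2}\left(1+\frac{m^{k/2}}{k!\,C}\right).$$
Note that $m^*=m$ when $y\le C$, and that $\gamma(m^*,y)\le y^{1/k}$ always.

### 3.1 Covered vertices and the weight of a sample

Let $S$ and $R$ be independent $p$-samples. Call $v$ *covered* if $\Gamma^+(v)\cap S\ne\emptyset$, and define
$$W=\sum_{v\text{ covered}}c(v)+\frac1p\sum_{v\in R,\ v\text{ uncovered}}c(v).$$

**Claim 8.** We have $\mathbb EW=C$. If $C\ge1$ and $p\ge\min\{1,8/\gamma(m,C)\}$, then $\mathrm{Var}\,W\le\epsilon^2C^2/4096$.

*Proof.* We have $\mathbb E[W\mid S]=C$ for every $S$. The variance is zero if $p=1$, and in general
$$\mathrm{Var}\,W\le\frac1p\sum_vc(v)^2e^{-pd^+(v)}.$$
Write $a=d^+(v)$. From $c(v)\le a^{k-1}/(k-1)!$ and $z^j/j!\le e^z$, we get
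$$c(v)\le p^{1-k}e^{pa},\qquad c(v)^2\le a\cdot\frac{a^{k-2}}{(k-2)!}\cdot\frac{a^{k-1}}{(k-1)!}\le a\,(2/p)^{2k-3}e^{pa}.$$
Hence $\mathrm{Var}\,W\le\min\{Cp^{-k},\,m(2/p)^{2k-2}\}$.

If $p<1$, then $\gamma(m,C)>8$, so $\gamma(m,C)$ equals the second or third term in its definition. The variance is then at most $\epsilon^2C^2/8^k$ or $\epsilon^2C^2/4^{2k-2}$, respectively. ∎

### 3.2 The main algorithm and its procedures

The algorithm estimates $W$ using two procedures, whose guarantees are stated below.

> **Approximate$(y,\epsilon)$**
>
> 1. Let $\bar m$ be the output of **Estimate-edges**$(y)$.
> 2. Let $p=\min\{1,8/\gamma(\bar m,y)\}$. Draw independent $p$-samples $S,R$, query their degrees, and sort $S$ by $\prec$.
> 3. Set $q=10^6k^2\tau(\bar m,y)$, $\lambda=q/\bar m$, $J=\lceil\tau'(\bar m,y)/\tau(\bar m,y)\rceil$, and $\kappa(v)=\min\{1,d(v)^2/\bar m\}$.
> 4. Draw $\mathrm{Poisson}(\lambda m(S)/p)$ uniform edges $(u,v)\in E(S)$. Discard an edge if $v\succ u$, and otherwise keep it with probability $\kappa(v)$. For each kept edge:
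>    - Draw uniform elements of $S_v$, making a pair query for each, until a neighbor of $v$ appears. Let $g$ be the number of draws.
>    - The edge contributes $\dfrac{pg}{|S_v|}\cdot\dfrac{\textbf{Count-local}(v,J)}{\lambda\kappa(v)}$.
> 5. Draw $\mathrm{Poisson}(\lambda m(R)/p)$ uniform edges $(v,u)\in E(R)$. Discard an edge if $v\succ u$, and otherwise keep it with probability $\kappa(v)$. For each kept edge:
>    - Scan $S_v$ in random order, stopping at the first neighbor of $v$. If there is one, the edge contributes $0$.
>    - Otherwise probe $v$ until the first success, and let $g$ be the number of probes. The edge contributes $\dfrac g{d(v)}\cdot\dfrac{\textbf{Count-local}(v,J)}{\lambda\kappa(v)}$.
> 6. Return the sum $X$ of the contributions.
>
> If Steps 4 and 5 exceed $K_0k^6q$ queries, for a large absolute constant $K_0$, abort and return $0$.

We call a vertex *sampled* if it belongs to $S\cup R$ or is drawn uniformly by **Estimate-edges**.

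**Theorem 9.** The output $X$ of **Approximate**$(y,\epsilon)$ satisfies the following.

1. $\Pr[X\ge y]\le3C/y$.
2. If $y\le C$, then $X\in(1\pm\epsilon)C$ with probability at least $0.9$.
3. Evaluate $\gamma,\tau,\tau'$ at $(m^*,y)$. In expectation, the procedure samples $\mathrm{poly}(k)\,n/\gamma$ vertices, makes $\mathrm{poly}(k)(n/\gamma+\tau)$ queries, and takes time $\mathrm{poly}(k,\log n)(n/\gamma+\tau')$.

**Lemma 10.** **Estimate-edges**$(y)$ uses $O(k^3n/y^{1/k})$ queries and time, and returns $\bar m\ge y^{2/k}$ with
$$\mathbb E\big[\max\{1,\bar m/m^*\}^{k/2}\big]\le2e.$$
If $y\le C$, then $m\le\bar m\le(1+1/k)m$ with probability at least $0.99$.

**Lemma 11.** Let $d^+(v)\ge1$. The output $Y_v\ge0$ of **Count-local**$(v,J)$ satisfies $\mathbb EY_v=c(v)$ and
$$\mathbb EY_v^2\le150k^2\,\Lambda\,c(v)\frac{d^+(v)^3}{m^2},\qquad\text{where }\Lambda=C+\frac{m^{k/2}}{k^k}+\frac{m^{k/2}}{k!\,J}.$$
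The procedure makes $O(k^3d(v)/d^+(v)+k^6)$ queries in expectation and spends $J\cdot\mathrm{poly}(k)$ additional time.

### 3.3 Counting the cliques assigned to a vertex

Let $r=k-1$ and $s=k^3$.

> **Count-local$(v,J)$**
>
> 1. For $i=1,\dots,r$, probe $v$ until there are $k+1$ successes, and let $T_i$ be the number of probes. Set $A=\prod_{i=1}^r\frac{k\,d(v)}{T_i-1}$.
> 2. Probe $v$ until there are $s$ further successes, yielding $w_1,\dots,w_s$. Query all pairs among these vertices.
> 3. Call $I\subseteq[s]$ *good* if the vertices $w_i$, $i\in I$, are distinct and pairwise adjacent. Draw $J$ independent uniform $r$-subsets of $[s]$, and let $U$ be the fraction that are good.
> 4. Return $Y_v=AU/r!$.

*Proof of Lemma 11.* The cost bounds are immediate. Put $a=d^+(v)$ and $N=\sqrt m$.

By Fact 7, $\mathbb EA=a^r$ and $\mathbb EA^2\le e\,a^{2r}$. The $w_i$ are independent and uniform in $\Gamma^+(v)$. Hence $\mathbb EU=\phi$, where $\phi=r!\,c(v)/a^r$. Since $A$ and $U$ are independent, $\mathbb EY_v=c(v)$.

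Suppose first that $a<N/e$. Using $U^2\le U$, $k\ge4$ and $1/r!\le k(e/k)^k$, we obtain
$$\mathbb EY_v^2\le e\,c(v)\frac{a^{k-1}}{r!}\le e\,c(v)\,a^3(N/e)^{k-4}\,k(e/k)^k=e^5k\,c(v)\frac{a^3}{m^2}(N/k)^k.$$
This suffices because $e^5<150$.

Now suppose that $a\ge N/e$. Let $h_j$ count the $j$-cliques inside $\Gamma^+(v)$. Two independent uniform $r$-subsets $I,I'$ share exactly $j$ elements with probability at most $\binom rj(r/s)^j$. If both are good, then the disjoint sets $I$ and $I'\setminus I$ are good. Therefore
$$\mathbb EU^2\le\frac\phi J+\phi\sum_{j=0}^r\binom rj\Big(\frac rs\Big)^j\frac{(r-j)!\,h_{r-j}}{a^{r-j}},$$
and so
$$\mathbb EY_v^2\le e\,c(v)\left(\frac{a^r}{r!\,J}+\sum_{j=0}^r\frac{(ra/s)^j}{j!}h_{r-j}\right).$$
Since $a\le N$ and $h_k\le C$, Lemma 6 gives $h_{r-j}\le(k^2/N)^{j+1}(C+(N/k)^k)$. Also $(ra/s)(k^2/N)\le1$. It follows that $\mathbb EY_v^2\le e^2k^2c(v)\Lambda/N$. The lemma follows from $1/N\le e^3a^3/m^2$. ∎

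### 3.4 Estimating the number of edges

We use the degree-order estimator of [ERS17]. One *experiment* draws a uniform vertex $v$ and, if $d(v)>0$, probes it once. Its value is $2n\,d(v)$ if the probe succeeds and $0$ otherwise.

**Estimate-edges**$(y)$ computes $2k+1$ independent averages, each of $\lceil10^4k^2n/y^{1/k}\rceil$ experiments. If $M$ is their median, it returns $\bar m=\max\{(1+\frac1{2k})M,\ y^{2/k}\}$.

*Proof of Lemma 10.* An experiment has mean $m$ and second moment $4n\sum_vd(v)d^+(v)\le4nm^{3/2}$. Thus each average has standard deviation at most $m^*/(50k)$.

Let $Z=k|M-m|/m^*$. By Chebyshev's inequality, for every $z>0$,
$$\Pr[Z>z]\le\binom{2k+1}{k+1}(50z)^{-2k-2}\le(25z)^{-2k-2}.$$
Taking $z=1/4$ proves the last assertion of the lemma. Integrating the tail gives $\mathbb E[\max\{1,Z\}^{k/2}]\le2$. The moment bound follows because $\bar m/m^*\le(1+1/k)^2\max\{1,Z\}$. ∎

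### 3.5 Proof of Theorem 9

Fix $\bar m$ and, for now, ignore the abort rule. For a vertex $v$, write $a=d^+(v)$, $b=|\Gamma^+(v)\cap S|$ and $\kappa=\kappa(v)$. Sums over $v$ range over vertices with $a\ge1$.

**The expectation.** Given $S$ and $R$, the numbers of kept edges associated with the different vertices and steps are independent Poisson variables.

- In Step 4, the number associated with $v$ has mean $\lambda\kappa b/p$. If $b\ge1$, each such edge contributes $p\,c(v)/(\lambda\kappa b)$ in expectation.
- In Step 5, the number associated with $v\in R$ has mean $\lambda\kappa a/p$. If $b=0$, each such edge contributes $c(v)/(\lambda\kappa a)$ in expectation.

Hence $\mathbb E[X\mid S,R]=W$ and $\mathbb EX=C$. The output is nonnegative, and aborting can only decrease it. Item 1 follows from Markov's inequality.

**The variance.** Assume that $y\le C$ and $m\le\bar m\le(1+1/k)m$. By Fact 7,
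$$\mathrm{Var}[X\mid S,R]\le\sum_{v:\,b\ge1}\frac{2p\,\mathbb EY_v^2}{\lambda\kappa b}+\sum_{v\in R}\frac{2\,\mathbb EY_v^2}{p\lambda\kappa a}.$$
For $b\ge1$ we have $1/b\le2/(b+1)$, and $\mathbb E[2/(b+1)]\le2/(pa)$. Also $\kappa\ge a^2/\bar m$. Lemma 11 now gives
$$\mathbb E\,\mathrm{Var}[X\mid S,R]\le\frac6\lambda\sum_v\frac{\mathbb EY_v^2}{\kappa a}\le\frac{900k^2\Lambda C}q\Big(\frac{\bar m}m\Big)^2.$$
The choice of $J$ ensures that $m^{k/2}/(k!J)\le\epsilon^2y\,\tau(\bar m,y)$. Thus $\Lambda\le2\epsilon^2C\,\tau(\bar m,y)$, and the displayed quantity is at most $0.003\epsilon^2C^2$.

Claim 8 applies because $\gamma(\bar m,y)\le\gamma(m,C)$. Altogether, $\mathrm{Var}\,X\le0.004\epsilon^2C^2$.

**The probability of aborting.** We keep the same assumptions, so $\lambda m\le q$. The expected number of edges drawn is $2\lambda m$.

The expected number of kept edges associated with $v$ is at most $2\lambda a$. The probes and the calls to **Count-local** therefore cost, in expectation,
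$$O\Big(\sum_v\lambda a\big(k^3d(v)/a+k^6\big)\Big)=O(k^6q).$$

It remains to count the pair queries against $S_v$. By Claim 5, $\mathbb E|S_v|\le pm/d(v)$.

In Step 4, given $S$ with $b\ge1$, their expected number at $v$ is $(\lambda\kappa b/p)(|S_v|/b)$. Averaged over $S$, this is at most $\lambda\kappa m/d(v)$.

In Step 5, a scan visits each non-neighbor in $S_v$ with probability $1/(b+1)$. The number of non-neighbors in $S_v$ is independent of $b$. So a scan has expected length at most $1+m/(a\,d(v))$. The number of scans at $v$ is independent of $S$ and has mean $\lambda\kappa a$.

Since $\kappa m/d(v)\le d(v)$, these pair queries total $O(\lambda m)$ in expectation. For large $K_0$, the abort probability is thus at most $0.01$. Together with Lemma 10 and Chebyshev's inequality, this proves Item 2.

**The cost.** Given any $\bar m$, Step 2 samples at most $16n/\gamma(\bar m,y)$ vertices in expectation. By the abort rule, Steps 4 and 5 use $O(k^8\tau(\bar m,y))$ queries and $\mathrm{poly}(k,\log n)\,\tau'(\bar m,y)$ time.

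Each $F\in\{n/\gamma,\tau,\tau'\}$ satisfies
$$F(\bar m,y)\le\max\{1,\bar m/m^*\}^{k/2}F(m^*,y).\tag{2}$$
Item 3 follows from Lemma 10 and $\gamma(m^*,y)\le y^{1/k}$. ∎

### 3.6 The search algorithm

As in ERS, we try geometrically decreasing guesses. The tail bound in Item 1 lets us do so without a logarithmic loss.

> **Search$(\epsilon)$**
>
> 1. For $y=n^k,n^k/2,n^k/4,\dots$, while $y\ge1$: if **Approximate**$(y,1/2)\ge y$, return the result of a fresh call to **Approximate**$(\max\{1,y/60\},\epsilon)$.
> 2. If the loop ends, read the graph and count the cliques exactly.

*Proof of Theorem 1.* If $C=0$, the algorithm reaches Step 2 and is correct. Suppose $C\ge1$. The probability of stopping at some $y>60C$ is at most $\sum_{y>60C}3C/y\le0.1$. Otherwise the algorithm counts exactly or makes its final call with a guess of at most $C$. The success probability is therefore at least $0.8$.

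Each guess $y\le C/2$ that is reached stops the loop with probability at least $0.9$. Hence a guess $y\le C$ is reached with probability at most $100(y/C)^3$. The loop stops at a given $y>C$ with probability at most $3C/y$.

For $F\in\{n/\gamma,\tau,\tau'\}$ we have
$$F(m^*,y)\le\max\{C/y,\sqrt{y/C}\}\cdot F(m,C).\tag{3}$$
For $y\le C$, this follows from $m^*=m$. For $y>C$, it follows from the inequalities
$$\frac{y^2}{m^*}\ge\frac{C^2}m,\qquad\frac{(m^*)^{k/2}}y\le\frac{m^{k/2}}C,\qquad\frac{m^*}m\le\Big(\frac yC\Big)^{2/k},\tag{4}$$
which hold because $C\le m^{k/2}$.

Multiplying (3) by the probabilities above gives convergent geometric series. This bounds the expected cost of the final call, and of the loop calls with $y\le C$, by the expressions in Item 3 of Theorem 9 evaluated at $(m,C)$.

A loop call with $y>C$ samples $\mathrm{poly}(k)\,n/y^{1/k}$ vertices and makes $\mathrm{poly}(k)(n/y^{1/k}+m^{k/2}/(k^ky))$ queries in expectation. These bounds sum to at most $O(k)$ times their values at $y=C$. The same holds for the time, with $k!$ in place of $k^k$. Recall that $n/C^{1/k}\le n/\gamma(m,C)$.

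Step 2 is reached with probability $O(1/C)$. It samples all $n$ vertices and makes $n+m$ queries. Enumerating the $(k-1)$-subsets of each $\Gamma^+(v)$ takes time $\mathrm{poly}(k,\log n)(n+m+m^{k/2}/k!)$. These expected costs are within the same bounds, since $\gamma(m,C)\le C$ and $m\le k^2(1+m^{k/2}/k^k)$.

It remains to obtain the minimum with $m$. Store all answers, and charge each pair query $(u,v)$ to $u$. Once $d(u)$ pair queries have been charged to $u$, read its adjacency list and use it to answer all further queries charged to $u$. This at most triples the number of queries.

Now each non-isolated vertex $u$ accounts for at most $3d(u)$ queries. An isolated vertex accounts for at most one, and only if it was sampled. So the number of queries is also at most $3m$ plus the number of distinct sampled vertices. This gives $Q(n,m,C)\cdot\mathrm{poly}(k)$, including when $C=0$. ∎

## 4 A faster algorithm for fixed $k$

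In this section $k$ is fixed and $\eta=3-\omega\in[0,1)$. An *increasing clique* is a tuple $v_1\prec\dots\prec v_k$ of pairwise adjacent vertices.

### 4.1 From estimation to exact counting

Let $S,R,p,W$ be as in Section 3.1. Give every vertex independent uniform labels $\xi_1(v),\dots,\xi_k(v)\in[0,1]$, independent of $S$ and coupled with $R$ so that $R=\{v:\xi_1(v)\le p\}$.

For an integer $j\ge0$, set $\pi_{i,j}(v)=2^{-j}$, except that $\pi_{1,j}(v)=\min\{p,2^{-j}\}$ when $v$ is uncovered. For $\mathbf j\in\mathbb Z_{\ge0}^k$, write $|\mathbf j|=\sum_ij_i$ and define
$$Z_{i,j}(v)=\frac{\mathbf 1[\xi_i(v)\le\pi_{i,j}(v)]}{\pi_{i,j}(v)},\qquad X_{\mathbf j}=\sum_{\text{increasing cliques}}\ \prod_{i=1}^kZ_{i,j_i}(v_i).$$
Then $X_{\mathbf 0}=W$. Every clique that contributes to some $X_{\mathbf j}$ lies in a connected component meeting $S\cup R$.

**Lemma 12.** For each integer $L\ge0$, there is an explicit integer combination $X^{(L)}$ of the variables $X_{\mathbf j}$ with $L\le|\mathbf j|<L+k$ such that
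$$\mathbb E(X^{(L)}-W)^2\le L^{2k}2^LC.$$

*Proof.* Let
$$\Delta_{\mathbf j}=\sum_{\mathbf e\in\{0,1\}^k}(-1)^{|\mathbf e|}X_{\mathbf j+\mathbf e},\qquad X^{(L)}=X_{\mathbf 0}-\sum_{|\mathbf j|<L}\Delta_{\mathbf j}.$$
For $|\mathbf j|<L$, the coefficient of $X_{\mathbf j}$ in the last sum is $\sum_{\mathbf e\le\mathbf j}(-1)^{|\mathbf e|}$. This equals $1$ if $\mathbf j=\mathbf 0$ and $0$ otherwise. Hence only the stated variables remain in $X^{(L)}$.

We can write $\Delta_{\mathbf j}$ as the sum over increasing cliques of $\prod_i(Z_{i,j_i}(v_i)-Z_{i,j_i+1}(v_i))$. Given $S$, the factors belonging to distinct pairs $(i,v)$ are independent and have mean zero. Their second moments are $1/\pi_{i,j_i+1}(v)-1/\pi_{i,j_i}(v)\le2^{j_i}$.

Distinct cliques differ in some coordinate, so their terms are orthogonal. Thus $\mathbb E\Delta_{\mathbf j}^2\le2^{|\mathbf j|}C$. There are at most $L^k$ indices with $|\mathbf j|<L$, and the triangle inequality in $L_2$ completes the proof. ∎

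### 4.2 Counting in sparse unbalanced samples

We start with an unbalanced version of the algorithm of [NP85].

**Claim 13.** Let $Y_1,\dots,Y_r$, with $3\le r\le k$, be independent random sets. Suppose that $\mathbb E|Y_i|\le\sigma b_i$, where $\sigma\le1$ and $b_1\ge\dots\ge b_r>0$. The tuples of $Y_1\times\dots\times Y_r$ that satisfy given pairwise conditions, each testable in $\widetilde O(1)$ time, can be counted in expected time
$$\widetilde O\left(1+\frac{\sigma\prod_ib_i}{\prod_{3\mid i}\max\{1,b_i\}^\eta}\right).$$
The same bound holds if each $Y_i$ is replaced by an arbitrary subset.

*Proof.* If some set is empty, return $0$. Otherwise group the indices by their residue modulo $3$, and let $A_t$ be the product of the set sizes in group $t$. The desired tuples are the triangles of a tripartite graph with parts of sizes $A_0,A_1,A_2$.

Cutting the matrices into square blocks of side $\min_tA_t$ counts these triangles in time $\widetilde O(\sum_tA_0A_1A_2/A_t^\eta)$. This expression is monotone in the set sizes, which proves the assertion about subsets.

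By integrality and Jensen's inequality, $\mathbb E|Y_i|^{1-\eta}\le b_i/\max\{1,b_i\}^\eta$. By independence, the $t$th term has expectation at most $\sigma\prod_ib_i/\prod_{i\equiv t}\max\{1,b_i\}^\eta$, where the factor $\sigma$ comes from an index outside group $t$. The denominator is smallest for $t=0$. ∎

**Lemma 14.** Let $\bar m\ge m$, and let $V_1,\dots,V_k$ be independent samples with rates $p_1,\dots,p_k$. Given the adjacency lists of their non-isolated vertices, the increasing cliques in $V_1\times\dots\times V_k$ can be counted in expected time
$$\widetilde O\Big(\bar m+\bar m\big(\bar m^{k/2-1}\textstyle\prod_ip_i\big)^{\omega/3}\Big).$$
The same bound holds if each $V_i$ is replaced by an arbitrary subset.

*Proof.* Put $N=\sqrt{\bar m}$. Let $s_1\ge\dots\ge s_k$ be the numbers $Np_i$ in sorted order, and let $P=\prod_is_i$. For $t=0,1,2$, define
$$U_t=\prod_{3\le i\le k,\ i\equiv t\ (\mathrm{mod}\ 3)}\max\{1,s_i\},\qquad U=U_0U_1U_2.$$
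Then $U_0\ge U_1\ge U_2\ge1$ and $P\le N^2U$. It suffices to achieve time $\widetilde O(\bar m+PU^{-\eta/3})$, because $PU^{-\eta/3}\le N^2(P/N^2)^{\omega/3}$.

Let $\ell_t$ be the number of indices in the product $U_t$ that have $s_i\ge1$. Thus $\ell_1\le\ell_0$ and $\ell_1\le\lfloor(k-1)/3\rfloor$. Define $\beta\ge1$ by
$$\beta^{\,k-\eta\ell_0}=(U_0/U^{1/3})^\eta.$$
Call a vertex *high* if its degree exceeds $N/\beta$, and *low* otherwise.

*Cliques whose first vertex is high.* All their vertices are high, and there are at most $\beta N$ high vertices. Apply Claim 13 to the high vertices of the sets, with $\sigma=1$ and $b_i=\beta s_i$. Its main term is at most
$$\beta^kP/(\beta^{\ell_0}U_0)^\eta=PU^{-\eta/3}.$$

*Cliques whose first vertex is low.* For each low $v\in V_1$, form the sets $\Gamma^+(v)\cap V_i$ for $2\le i\le k$. This takes $\widetilde O(\bar m)$ time in total. Apply Claim 13 with $\sigma_v=\beta d^+(v)/N\le1$ and with the numbers $Np_i/\beta$, $i\ge2$, in sorted order.

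The $i$th largest of these numbers is at least $s_{i+1}/\beta$. Also, $V_1$ is independent of the other sets, and $\sum_vp_1\sigma_v\le\beta Np_1$. So the main terms have total expectation at most
$$\frac P{\beta^{k-2}B^\eta},\qquad\text{where }B=\max\{1,U_1\beta^{-\ell_1}\}.$$
We must show that $\beta^{k-2}B^\eta\ge U^{\eta/3}$.

If $k\ge5$, then $\eta(2\ell_1-\ell_0)\le\ell_1\le k-4$. Equivalently, $k-2-\eta\ell_1\ge(k-\eta\ell_0)/2$. Using $U_0U_1^2\ge U$, we get
$$\beta^{k-2}B^\eta\ge\big(U_0^{1/2}U^{-1/6}U_1\big)^\eta\ge U^{\eta/3}.$$

If $k=4$, then $U=U_0U_1$. Using $B\ge(U_1\beta^{-\ell_1})^{1/2}$ and $\ell_1\le\ell_0$, we get
$$\beta^2B^\eta\ge\beta^{(4-\eta\ell_0)/2}\,U_1^{\eta/2}=U^{\eta/3}.\qquad∎$$

### 4.3 Proof of Theorem 3

Define
$$\Phi(m,C)=\min\left\{\frac{m^{k/2}}{\epsilon^2C},\ m^{1-\omega/3}\Big(\frac{m^{k/2}}{\epsilon^2C}\Big)^{\omega/3}\right\}.$$
This is the second term in the theorem.

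If $\bar m^{k/2-1}\le\epsilon^2y$, we leave **Approximate** unchanged. Since $y\le\bar m^{k/2}$, Steps 4 and 5 take time $\widetilde O(\Phi(\bar m,y))$. Otherwise we replace Steps 3–6 by the following.

> 3′. Explore the components that meet $S\cup R$. Abort if more than $\bar m$ ordered edges are found. Generate the labels of the explored vertices, conditioned on $R$.
>
> 4′. Let $L\ge0$ be the largest integer with $L^{2k}2^L\le\epsilon^2y/1000$. Return $X^{(L)}$.

This uses $O(\bar m)=O(\tau(\bar m,y))$ further queries.

We have $L=O(\log n)$ and $2^{-L}=\widetilde O(1/(\epsilon^2y))$. Each $X_{\mathbf j}$ is a weighted sum of two clique counts, one for covered and one for uncovered first vertices. Both counts are over explored subsets of the independent samples $V_i=\{v:\xi_i(v)\le2^{-j_i}\}$.

If $\bar m\ge m$, Lemma 14 therefore computes $X^{(L)}$ in expected time $\widetilde O(\Phi(\bar m,y))$. We abort when $100$ times this bound is exceeded. As before, an aborted call returns $0$.

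Items 1 and 2 of Theorem 9 remain true. By Lemma 12,
$$\Pr[X^{(L)}\ge y]\le\Pr[W\ge y/2]+\Pr[|X^{(L)}-W|\ge y/2]\le3C/y.$$
If $y\le C$ and $\bar m\ge m$, then Claim 8 and Lemma 12 give $\mathbb E(X^{(L)}-C)^2\le0.003\epsilon^2C^2$. This yields Item 2.

The function $\Phi$ satisfies (2), and by (4) it also satisfies (3). A loop call with $y>C$ uses accuracy $1/2$, so its value of $\Phi(m^*,y)$ is at most $\max\{4,\Phi(m,C)\}$. There are $O(\log n)$ such calls.

Finally, perform the exact count in Step 2 of **Search** by Lemma 14 with all rates equal to $1$. This takes time $\widetilde O(n+C\,\Phi(m,C))$ and happens with probability $O(1/C)$. The analysis of Section 3.6 now proves the theorem. ∎

### 4.4 Proof of Theorem 4

**The algorithm.** Take $p=1$, so that $W=C$. Let $y=m^{(k-x)/2}$, choose $L$ as in Step 4′, and return $X^{(L)}$. Correctness follows from Lemma 12.

To compute one $X_{\mathbf j}$, put $N=\sqrt m$ and write $N2^{-j_i}=N^{a_i}$. Then $a_i\le1$ and $a([k])=x+o(1)$, although some $a_i$ may be negative.

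Start with singleton blocks of indices. While some block has negative sum, merge it with a block of positive sum. This ends with at most $k$ blocks, each with sum in $[0,1]$. Partition the blocks into groups $I_0,I_1,I_2$ minimizing $\omega(a(I_0),a(I_1),a(I_2))$. Break ties by minimizing $\sum_ta(I_t)^2$. By continuity, the resulting exponent is at most $\psi_k(x)+o(1)$.

For large $m$, every group has sum greater than $1$. Otherwise, since $x>5$, another group has sum greater than $2$. Move a block of positive sum from the larger group to the smaller one. This does not increase the exponent, because $\omega(\cdot,\cdot,\cdot)$ is symmetric and convex [LR83]. It strictly decreases the sum of squares, a contradiction.

In particular, each group $I$ has at least two indices. With $V_i$ as in Section 4.3, list the increasing $|I|$-cliques in $\prod_{i\in I}V_i$ by choosing the first vertex $v$ and trying all tuples from the sets $\Gamma^+(v)\cap V_i$. The expected number of candidates is at most
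$$\prod_{i\in I}2^{-j_i}\sum_vd^+(v)^{|I|-1}\le N^{a(I)}.$$
Here $|I|\ge2$ is essential.

The count we need is a triangle count on the three lists. The lists are independent, so in expectation $O(1)$ matrix products with dimensions $\lceil N^{a(I_t)}\rceil$ suffice. The $\widetilde O(m)$ overhead is absorbed because $\psi_k(x)\ge2x/3>2$.

**The converse.** We duplicate vertices, as in [CEV25]. Let $a$ attain $\psi_k(x)$, and consider a $k$-partite graph with parts of sizes $\lceil N^{a_i}\rceil$. Replace each vertex of part $i$ by $t\lceil N^{1-a_i}\rceil$ nonadjacent copies, and delete isolated vertices.

The new graph has at most $m=(4ktN)^2$ ordered edges. It has either no $k$-clique or at least $t^kN^{k-x}$ of them, which exceeds $m^{(k-x)/2}$ for a large constant $t$. An approximation algorithm running in time $m^{\psi'/2}$ therefore solves the detection problem in time $O(N^2+N^{\psi'})$. ∎

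## 5 The lower bound

We encode a bit string in a graph so that each graph query depends on at most one bit. We then apply the following standard fact.

**Lemma 15.** Let $1\le g\le r\le M/4$ be integers. Suppose an algorithm queries bits of $z\in\{0,1\}^M$. It accepts with probability at most $1/3$ when $|z|=r$, and at least $2/3$ when $|z|=r+g$. Then on some input of weight $r$ it makes $\Omega(M\min\{1,r/g^2\})$ queries in expectation.

*Proof.* Let $T=10^{-3}M\min\{1,r/g^2\}$. Suppose the expectation is at most $T/100$ on every input of weight $r$. We may assume that no query is repeated.

Modify the algorithm to halt and accept when it would exceed $T$ queries or has seen more than $r/2$ ones. By Markov's inequality, on a uniform input of weight $r$ it accepts with probability at most $1/3+0.01+2T/M<0.35$. On weight $r+g$, it still accepts with probability at least $2/3$.

After $i$ answers containing $t\le r/2$ ones, the next answer is a one with probability $\alpha=\frac{r-t}{M-i}$ or $\alpha'=\frac{r+g-t}{M-i}$ under the two uniform distributions. The Kullback–Leibler divergence of this answer is at most
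$$\frac{(\alpha-\alpha')^2}{\alpha'(1-\alpha')}\le\frac{5g^2}{Mr}.$$
By the chain rule and Pinsker's inequality, the transcripts have total variation distance at most $0.05$, a contradiction. ∎

*Proof of Theorem 2.* A $(1\pm\epsilon)$-approximation distinguishes two counts whose ratio is at least $1+3\epsilon$. Up to $\mathrm{poly}(k)$ factors, it suffices to prove each of the lower bounds
$$\min\{m,\epsilon^{-2}\},\qquad\min\Big\{m,\frac{m^{k/2}}{k^k\epsilon^2C}\Big\},\qquad\frac n\gamma,$$
where $\gamma=\gamma(m,C)$. Put $N=\lfloor\sqrt m\rfloor$.

**A basic bound of $\Omega(n/N)$.** If $n<4N$, distinguishing the empty graph from an $N$-clique with isolated vertices requires $\Omega(1)$ expected queries on the latter. Otherwise form $\lfloor n/N\rfloor$ blocks of $N$ vertices. Make block $i$ a clique if $z_i=1$, and leave it isolated if $z_i=0$. Apply Lemma 15 with $r=g=1$.

Since $Q\le n+m$, this proves the theorem when $N<100k^2$. From now on assume $N\ge100k^2$, and set
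$$h=\lfloor N/(16k)\rfloor,\qquad w=N-4h,\qquad b=\lfloor w/(k-2)\rfloor.$$
These satisfy
$$h\ge\frac{\sqrt m}{20k},\qquad b\ge\frac{\sqrt m}k,\qquad\binom wk\ge\Big(1-\frac{4hk}{N-k}\Big)\binom Nk\ge\frac12\binom Nk\ge C.$$

**The switching construction.** Take a fixed graph $H$ on at most $w$ vertices and four further sets $A,B,A',B'$ of size $h$. Join $A\cup B$ completely to $H$. Let $M=h^2$, and index $z$ by $[h]^2$.

If $z_{ij}=1$, add the edges $a_ib_j$ and $a_i'b_j'$. Otherwise add $a_ib_j'$ and $a_i'b_j$. All remaining vertices are isolated.

At most $N$ vertices are non-isolated, so there are at most $m$ ordered edges. Degrees do not depend on $z$. Ordering the neighbor lists by index makes every query depend on at most one bit.

The four sets induce a bipartite graph. Hence every $k$-clique meets $H$ and avoids $A'\cup B'$, and the number of $k$-cliques is
$$C_k(H)+2h\,C_{k-1}(H)+|z|\,C_{k-2}(H).\tag{5}$$

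**The first bound.** Let $H=K_w$. Every count (5) lies between $C$ and $\binom Nk$, and
$$M\binom w{k-2}\ge\frac{h^2k(k-1)}{N^2}\binom wk\ge\frac1{1100}\binom Nk.$$
Set $r=\lfloor M/4\rfloor$ and $g=\lceil3300\epsilon M\rceil$. If $g>r$, then $\epsilon=\Omega(1)$ and the basic bound suffices. Otherwise the counts for weights $r$ and $r+g$ have ratio at least $1+3\epsilon$. Lemma 15 gives $\Omega(\min\{M,\epsilon^{-2}\})$, and $M\ge m/(400k^2)$.

**The second bound.** Let $H$ be complete $(k-2)$-partite with parts of size $b$. The count (5) is then $|z|\,b^{k-2}$, and
$$Mb^{k-2}\ge\frac{m^{k/2}}{400k^k}.$$
Set $r=\lceil C/b^{k-2}\rceil$ and $g=\lceil3\epsilon r\rceil$. If $r>M/4$, then $C=\Omega(m^{k/2}/k^k)$ and the first bound suffices.

Otherwise Lemma 15 applies. If $g=1$, it gives $\Omega(M)$. If $g>1$, then $g\le6\epsilon r$ and $r\le2C/b^{k-2}$, so it gives
$$\Omega\Big(\min\Big\{M,\frac{Mb^{k-2}}{\epsilon^2C}\Big\}\Big),$$
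as required.

**The third bound.** Let $t=\lceil30k\gamma\rceil$. If $t>h$, then $\gamma=\Omega(N/k^2)$ and the basic bound suffices. Assume $t\le h$.

Place in the graph the smallest complete graph with at least $C$ $k$-cliques. It has at most $w$ vertices, and its number of $k$-cliques is $C_0\le(k+1)C$. From the other vertices, form $M=\lfloor(n-w)/t\rfloor$ blocks of size $t$. Since $n-w\ge4hn/N$, we have $M=\Omega(n/(k^2\gamma))$. Block $i$ is a clique if $z_i=1$ and is isolated otherwise.

Set $g=\lfloor\min\{h/t,\,1/(6\epsilon)\}\rfloor\ge1$ and $r=g^2$. If $r>M/4$, then $M=O(\min\{m,\epsilon^{-2}\})$ and the first bound suffices.

Otherwise, an input of weight $r$ gives at most $w^2+rt^2\le w^2+h^2\le m$ ordered edges and exactly $C_0+r\binom tk$ $k$-cliques. Using $\binom tk\ge(t/k)^k$, $\gamma^k\ge\epsilon^2C$ and $\gamma^{k-1}\ge\epsilon C/\sqrt m$, we find
$$g\binom tk\ge\min\Big\{\frac h{2k}(30\gamma)^{k-1},\ \frac{(30\gamma)^k}{12\epsilon}\Big\}\ge\frac{30^{k-1}}{40k^2}\,\epsilon C\ge6\epsilon C_0.$$
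Also $g\ge6\epsilon r$. Therefore $g\binom tk\ge3\epsilon\big(C_0+r\binom tk\big)$, so the algorithm distinguishes weight $r$ from weight $r+g$. Lemma 15 gives $\Omega(M)=\Omega(n/(k^2\gamma))$. ∎
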